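# The dark universe future with thermal and quantum effects: the singularity changes its type but is not removed

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether a universe with phantom dark energy can last forever depends on the corrections that act at high curvature. We determine the future of the flat FRW universe when the thermal radiation of the apparent horizon and the full conformal anomaly are both kept in the field equations. The universe contains dust, radiation and a general dark fluid of non-decreasing density. We prove that, if this density eventually exceeds a sharp critical value, an expanding universe ends at a finite time for every value of the $\Box R$ coefficient. The only exceptions form a set of measure zero, which is empty if any dust or radiation is present. A classical Big Rip or Little Rip becomes a Type II singularity only when the $\Box R$ coefficient vanishes. For one sign of the coefficient it becomes a Big Rip, and for the other a Big Crunch. In particular, the known oscillating universes have a finite lifetime: their infinitely many bounces accumulate geometrically at a curvature singularity.

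## I. Introduction

If the density of dark energy grows with the expansion, general relativity typically predicts a violent future. The universe may end at a Big Rip [1] or at a milder finite-time singularity [2], or it may approach a Little Rip or a Pseudo Rip [3]. The curvature becomes large along the way, so thermal and quantum corrections must be examined (see [4] for a review).

Nojiri and Odintsov [5] added to the Friedmann equation the density $\alpha H^4$ of the Hawking radiation of the apparent horizon. In examples of Type I, Type III and Little Rip evolution they found a transition to a Type II singularity, rather than the cyclic behavior proposed in [6]. They also included the conformal anomaly. By comparing powers of the time left before the singularity, they argued that dominant quantum effects usually remove the singularity, while dominant thermal effects leave one of Type II. The purely thermal result was extended to general equations of state in [7], where the critical density was identified, and to viscous, curved and entropic models in [8]. Ref. [7] also argued, from a numerical study of a truncated equation, that an $R^2$ term leads to a de Sitter future.

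The back-reaction of the anomaly was first studied for empty universes and for those with radiation or a cosmological constant [9]. Bouncing solutions, and the ratio of couplings that separates our two types of collapse, already appear there. For dark energy, the closest results are the following.

Carlson, Anderson, Einhorn, Hicks and Lundeen [10] treated a general dark fluid. For the Starobinsky sign of the $R^2$ coupling, they proved that a classical Big Rip or Little Rip gives a Big Rip. For the opposite sign, they proved that the rip is avoided because the universe starts to contract. Haro, Amorós and Elizalde [11] followed this contraction for a single fluid with constant $w<-1$. In one range of couplings they found that almost all solutions become singular. In the remaining range they found that almost all solutions describe an oscillating universe, which bounces infinitely many times.

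For this second sign, strong thermal radiation always places the universe in the oscillating range. That range is therefore the natural candidate for a non-singular cyclic future.

In this paper we show that this candidate fails, and we classify the future for a general dark fluid together with dust and radiation. No ansatz for $H(t)$ is used. The next section sets up the equations and treats the vanishing and the Starobinsky-sign couplings, where we need only a modest extension of [5, 7, 10]. The third section contains the main new results. There we find a quantity that grows through all bounces and turnarounds, and we use it to follow every solution to its end. The last section collects the results in one statement.

## II. Finite-time singularities in the expanding dark universe

We take the metric $ds^2=-dt^2+a(t)^2d\mathbf x^2$ and write $N=\ln a$, $H=\dot N$ and $R=6\dot H+12H^2$. A subscript $N$ denotes $d/dN$. The following endings at a finite time $t_e$ will occur.

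- Type I (Big Rip): $a$, $H$ and $\dot H$ diverge.
- Type II (sudden): $a$ and $H$ stay finite and $\dot H$ diverges.
- Big Crunch: $a\to0$. Then $H$ is unbounded, and so is $R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\ge12H^4$.

The matter density and pressure are

$$\rho=\rho_r a^{-4}+\rho_m a^{-3}+\rho_d(N),\qquad p=-\rho-\tfrac13\rho_N,\tag{1}$$

with constants $\rho_r,\rho_m\ge0$. The dark density $\rho_d$ is a positive, non-decreasing $C^2$ function on $-\infty<N<N_s\le\infty$, whose derivative is bounded as $N\to-\infty$. Its limit at $N_s$ is denoted by $\rho_\infty$.

The case $N_s=\infty$ covers the Big Rip, Little Rip and Pseudo Rip fluids and the cosmological constant. If $N_s<\infty$, we require $\rho_\infty=\infty$. This is the Type III fluid, whose density diverges at a finite scale factor.

As in [5], the thermal radiation has density $\alpha H^4$, with $\alpha\ge0$, and its pressure is fixed by conservation. The conformal anomaly is

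$$T_A=b\left(\mathcal F+\tfrac23\Box R\right)+b'\mathcal G+b''\Box R,$$

where $\mathcal F=0$ and $\mathcal G=24(H^2\dot H+H^4)$ for our metric. Integrating $T_A=-4\rho_A-\dot\rho_A/H$, and including the integration constant in $\rho_r$, we obtain the Friedmann equation

$$\frac{3}{\kappa^2}H^2=\rho+\lambda H^4-\mu\left(2H\ddot H-\dot H^2+6H^2\dot H\right),\qquad \lambda=\alpha-6b',\quad \mu=-(2b+3b'').\tag{2}$$

The trace equation is

$$\frac{R}{\kappa^2}=\rho-3p+4\lambda\left(H^4+H^2\dot H\right)-\frac{\mu}{3}\left(\ddot R+3H\dot R\right).\tag{3}$$

It follows from (2) where $H\neq0$, and it continues the solution through the zeros of $H$.

We assume $\lambda>0$, which holds for ordinary fields because $b'<0$. An $R^2$ term in the action shifts $\mu$, so we allow any real $\mu$. The Starobinsky sign is $\mu>0$, while $b''=0$ gives $\mu=-2b<0$ for ordinary fields. A solution always means a solution of (2) and (3) on its maximal future interval $[t_0,t_e)$.

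Except in Sec. II C, we assume

$$\rho_\infty>\rho_c\equiv\frac{9}{4\kappa^4\lambda}.\tag{4}$$

This is automatic for the Big Rip, Little Rip and Type III fluids.

For $\mu\ne0$ we define

$$k=\frac{\lambda}{3|\mu|},\quad m^2=\frac{3}{\kappa^2|\mu|},\quad r=\frac{\rho}{|\mu|},\quad r_d=\frac{\rho_d}{|\mu|},\quad \Phi=3kH^4-m^2H^2+r.$$

Where $H\neq0$, the standard type of substitution $f=|H|^{3/2}$ [9, 12] turns (2) into

$$f_{NN}+3f_N=\tfrac34\,\mathrm{sgn}(\mu)\,f^{-5/3}\Phi.\tag{5}$$

For $0<\epsilon<1$ we have $(1-\epsilon)\lambda H^4-3H^2/\kappa^2\ge-\rho_c/(1-\epsilon)$. Taking $\epsilon$ small and using (4), we find $\delta\in(0,1)$ and $N_1\in(N(t_0),N_s)$ such that

$$\Phi\ge\delta\,(1+H^4+r),\quad\text{and hence}\quad f^{-5/3}\Phi\ge\delta,\qquad\text{for }N\ge N_1.\tag{6}$$

Below, $C$ denotes positive constants that may depend on the solution and may change from line to line.

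### A. The case $\mu=0$: transition to Type II singularity

Here (2) gives

$$H^2=\frac{3}{2\kappa^2\lambda}\left(1\pm\sqrt{1-\rho/\rho_c}\right).$$

An expanding solution has $H^2\ge\kappa^2\rho_d(N(t_0))/3>0$, and it cannot enter the region $\rho>\rho_c$. It therefore ends at a finite time with $\rho=\rho_c$. If $\rho+p\ne0$ there, $\dot H$ diverges. This is the Type II singularity of [5, 7], with $\alpha$ replaced by $\lambda$.

### B. The case $\mu>0$: transition to the Big Rip

Let $H(t_0)>0$ and put $E=\frac12f_N^2+\frac12f^2+\frac98rf^{-2/3}$. On any compact range of $N$ below $N_s$, Eq. (5) gives

$$E_N=f_N\left[-3f_N+\left(1+\tfrac94k\right)f-\tfrac34m^2f^{-1/3}\right]+\tfrac98r_Nf^{-2/3}\le CE.$$

So $f$ stays positive and finite, and the expansion continues for all $N<N_s$.

Suppose first that $N_s=\infty$. By (5) and (6), $\liminf f_N\ge\delta/4$. Hence $H\to\infty$, and $n\equiv\dot H/H^2=2f_N/(3f)$ is eventually positive. It obeys

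$$n_N=\frac32\left(k-2n-n^2\right)+\frac{r}{2H^4}-\frac{m^2}{2H^2}.\tag{7}$$

The last term tends to zero and the one before it is positive. Therefore

$$\liminf n\ge n_*\equiv\sqrt{1+k}-1>0.\tag{8}$$

Thus $H$ grows at least as a positive power of $a$, the integral $\int dN/H$ converges, and the universe ends at a Big Rip.

If in addition $\liminf p_d/\rho_d>-1-\frac43n_*$, then $(\ln(r/H^4))_N=r_N/r-4n$ is eventually below a negative constant. So $r/H^4\to0$, and (7) gives $n\to n_*$. In this case

$$(t_e-t)H\to1/n_*.\tag{9}$$

Since $n_*$ increases with $\alpha$, thermal radiation makes the final equation of state more phantom-like.

Suppose next that $N_s<\infty$. For $N\ge N_1$ the function $e^{3N}f_N$ increases, so $f$ either eventually increases or decreases throughout. In the second case $f_{NN}\ge\frac34\delta f^{-5/3}$, so $\frac12f_N^2+\frac98\delta f^{-2/3}$ is non-increasing. In both cases $f$ is bounded away from zero, and $N_s$ is reached at a finite time. There $\rho$ diverges, so by (2) at least one of $H,\dot H,\ddot H$ is unbounded. The possible types of this singularity are discussed in [10].

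### C. Dark fluid below the critical density: de Sitter future

If $\rho_\infty<\rho_c$, the equation $\lambda H^4-3H^2/\kappa^2+\rho_\infty=0$ has two simple positive roots $H_-<H_+$. As $N\to\infty$, Eq. (5) tends to an autonomous damped oscillator. Its equilibrium at $H_-$ is exponentially stable for $\mu>0$, and its equilibrium at $H_+$ is exponentially stable for $\mu<0$.

Such an equilibrium remains attracting under a perturbation that tends to zero. So an open set of data at large $N$ gives eternal, asymptotically de Sitter solutions. For $\mu=0$, eternal solutions follow from the formula in Sec. II A. Thus the constant $\rho_c$ in (4) cannot be lowered for any $\mu$.

## III. Future singularities after the turnaround: the case $\mu<0$

### A. A quantity that grows through every bounce

For $\mu<0$ we allow arbitrary initial data. Define

$$J=a^3\left(m^2H-2kH^3-\tfrac16\dot R\right).\tag{10}$$

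The trace equation (3) is equivalent to

$$\dot J=a^3\left(m^2H^2+\frac{\rho-3p}{2|\mu|}\right)>\frac{\rho_m}{2|\mu|}.\tag{11}$$

So $J$ increases strictly, which already excludes periodic solutions. We write $J_0=J(t_0)$. The condition $J\ge0$ reads

$$|\mu|\dot R+4\lambda H^3\le 18H/\kappa^2.\tag{12}$$

It holds in any expanding epoch in which the correction terms on the left are small.

We now use conformal time, $d\eta=dt/a$, with final value $\eta_e$. A prime denotes $d/d\eta$. Put

$$x=\dot a,\qquad c=k-1,\qquad \sigma=a^4r.$$

Since $a^3\dot R/6=x''-2x^3$, Eqs. (10) and (11) become

$$N'=x,\qquad x''=-2cx^3+m^2a^2x-J,\qquad J'=m^2a^2x^2+\tfrac12\sigma_N.\tag{13}$$

The Friedmann equation becomes the constraint

$$\mathcal C\equiv x'^2+cx^4-m^2a^2x^2+2Jx-\sigma=0.\tag{14}$$

From (1) we have $\sigma_N\ge4a^4r_d>0$. As $a\to0$, we have $\sigma_N=O(a)$ and $\sigma\to\sigma_0\equiv\rho_r/|\mu|$.

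The system (13) is regular at $x=0$, where (14) gives $x'^2=\sigma>0$. Every zero of $H$ is therefore simple. We call it a *bounce* if $x'>0$ and a *turnaround* if $x'<0$.

### B. Universes that eventually only expand or only contract

Suppose that $H$ has no zeros after some time, and that the limit $N_*$ of $N$ is not $-\infty$.

First, $N_*<\infty$. Otherwise (5) and (6) would give $\limsup f_N\le-\delta/4$, which is incompatible with $f>0$.

Second, $x$ is bounded. Indeed, $r$ is bounded away from zero, so $\Phi\ge0$ for small $|H|$. Also $\Phi\ge-m^4/(12k)$ everywhere. Hence $f_{NN}+3f_N\le C$. Integrating twice over the finite range of $N$, in either direction, bounds $f$ from above.

If $\eta_e=\infty$, the positive lower bound on $\sigma_N$ gives $J\to\infty$. Then $x''\to-\infty$, which is impossible for bounded $x$. So $\eta_e$ and $t_e$ are finite. If $N_*<N_s$, then $J'$ and $x''$ are bounded and the solution can be continued, contrary to maximality. Therefore $N_*=N_s<\infty$.

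Finally, since $f$ is bounded, (5) and (6) give $(e^{3N}f_N)_N\le-r/C$ near $N_s$. Integrating twice and using $f>0$, we obtain

$$\int^{N_s}(N_s-N)\,\rho_d\,dN<\infty.\tag{15}$$

We call this ending the *fluid singularity*. It occurs at a finite time, and $\dot H$ or $\ddot H$ is unbounded there by (2). For the Type III model $\rho_d\propto(N_s-N)^{-B}$ of [5], it requires $B<2$.

Thus *a solution with finitely many zeros of $H$ either ends at the fluid singularity or has $a\to0$.* In the rest of this section we consider solutions that do not end at the fluid singularity.

### C. The range $\lambda\le3|\mu|$: transition to a monotonic Big Crunch

Here $c\le0$, so $-2cx^3+m^2a^2x$ has the sign of $x$. After a bounce, $x''>0$ as long as $J\le0$. Any later turnaround therefore has $J>0$, and after it $x''<0$ forever. So there is at most one bounce. By Sec. III B, $a\to0$, with $x<0$ at late times.

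**Solutions on which $J$ becomes positive.** At late times $x''\le-1/C$. If $x$ were bounded, $\eta_e$ would be finite and $N$ would be bounded. Hence the concave function $x$ eventually decreases to $-\infty$. Since $\dot a=x$, we get $t_e<\infty$.

At late times $J'\le Cax^2=C|x||a'|$. As $|x|$ increases, this gives $J\le C|x|$. Dividing (14) by $x^4$, we find $x'/x^2\to-\sqrt{1-k}$. Now $d(H^{-1})/dt=1-x'/x^2$ and $H^{-1}\to0$, so

$$(t_e-t)H\to-\frac{1}{1+\sqrt{1-k}}.\tag{16}$$

**Solutions with $J<0$ throughout.** Suppose that such a solution has $t_e=\infty$, so that also $\eta_e=\infty$. Then $x=\dot a$ cannot stay below a negative constant. We draw three conclusions.

1. There is no dust. This follows from (11).

2. There is no radiation. If $\sigma_0>0$, Eq. (14) gives $x'^2\ge\sigma_0-2|J_0||x|\ge\sigma_0/2$ in some strip $-\epsilon\le x<0$. At late times $x$ cannot increase inside this strip, since it would reach zero. So it eventually stays below $-\epsilon$, a contradiction.

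3. The function $x$ is bounded. If $c<0$, take $K$ large, with $2|c|K^3>|J_0|$. Then $x''<0$ for $x\le-K$, so a solution that descended to $-K$ would stay below it. If $c=0$, then (14), together with $Jx>0$ and $\sigma=O(a^4)$, gives $|x'|\le Ca(1+|x|)$. Hence $|(\ln(1+x^2))'|\le C|a'|$, and $x$ is again bounded.

Thus *for $\lambda\le3|\mu|$ the universe ends at a Big Crunch, except possibly when $\rho_m=\rho_r=0$, $J<0$ throughout and $x$ is bounded.*

### D. The range $\lambda>3|\mu|$: collapse of the oscillating universe

Now $c>0$. For fixed $\mu<0$, this is always the case when $\alpha$ is large enough. From (14) and $J\ge J_0$ we get

$$|x|\le C\left(\sigma^{1/4}+a+|J|^{1/3}\right),\qquad x\le C\left(\sigma^{1/4}+a+|J_0|^{1/3}\right).\tag{17}$$

We prove $a\to0$ in four steps.

**Step 1: comparison of expansions and contractions.** Put $S=J-m^2a^2x$, so that $x''=-2cx^3-S$. Where $x\ne0$, define $y=x'/x^2$ and the Prüfer-type angle $\theta=\operatorname{arccot}(y/\sqrt c)\in(0,\pi)$. Then $y_N=-2(y^2+c)-S/x^3$, and so

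$$\theta_N=2\sqrt c+\frac{\sqrt c\,S}{x^3(c+y^2)}.\tag{18}$$

The angle tends to $0$ at a bounce and to $\pi$ at a turnaround. Let $L=\pi/(2\sqrt c)$. By (18), any stretch of the evolution with $Sx>0$ covers fewer than $L$ e-folds. A complete phase between consecutive zeros of $x$ with $Sx<0$ covers more than $L$ e-folds. Applying this to successive phases gives two rules.

- **(A)** If $S>0$ from a turnaround onward, $N$ never exceeds its value at that turnaround.
- **(B)** If $S<0$ from a time $t_1$ onward, then $N\ge N(t_1)-L$ at all later times.

**Step 2: $\sup N<N_s$.** Let $W=J/a^3-H^3$. Equations (11) and (14) give

$$\dot W=\tfrac12\left(3\dot H^2+\Phi+r_N\right).\tag{19}$$

As $N\to N_s$, the dust and radiation parts of $r_N$ become negligible compared with $r_d$. After increasing $N_1$, Eq. (6) therefore gives $\dot W\ge\frac\delta2\left(1+(r_d)_N\right)$ for $N\ge N_1$. In the same region, the second bound in (17) gives $H\le C(1+r_d)^{1/4}$. For either sign of $H$ we obtain

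$$\dot W\ge h(N)\dot N,\qquad h=\frac{1+(r_d)_N}{C(1+r_d)^{1/4}}.$$

The integral of $h$ up to $N_s$ diverges, because either $r_d$ is unbounded, or $r_d$ is bounded and $N_s=\infty$.

At every crossing of $N=N_1$ we have $W\ge-W_0$, with the same constant $W_0$, since $J\ge J_0$ and $H\le C$ there. Hence

$$W\ge-W_0+\int_{N_1}^Nh\,dN\qquad\text{whenever }N\ge N_1.\tag{20}$$

Choose $N_2\in(N_1,N_s)$ so that the right side exceeds $m^3$ for $N\ge N_2$.

Suppose that $\sup N=N_s$. When $N$ first reaches a new value, $H\ge0$ and so $J\ge a^3W$. By (20), $J\to\infty$. It follows that $S>0$ at all late times:

- If $H\le0$, then $S\ge J>0$.
- If $H>0$ and $N\le N_2$, then $m^2a^2x$ is bounded by (17), while $J\to\infty$.
- If $H>0$ and $N\ge N_2$, then $S/a^3=W+H^3-m^2H>0$.

There are arbitrarily late turnarounds, since otherwise Sec. III B would give $a\to0$ and $\sup N<N_s$. Rule (A) now contradicts $\sup N=N_s$. This proves the claim.

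**Step 3: $J$ is bounded.** By Step 2 and Eqs. (13), (14) and (17), there are constants $C$ and $K$ with

$$x\le K,\qquad |x|\le C(1+|J|^{1/3}),\qquad |x'|\le C(1+|J|^{2/3}),\qquad J'\le Ca(1+|J|^{2/3}).\tag{21}$$

No variable can diverge at finite $\eta$, so $\eta_e=\infty$.

Suppose that $J\to\infty$. At late times (21) gives $-2cx^3\le C_1J^{2/3}(K-x)$ for a constant $C_1>0$. Insert this into (13), and use $N'=x$ and $|x'J'|J^{-5/3}\le C$. The result is

$$\left(C_1N+x'J^{-2/3}\right)'\le C-J^{1/3}\to-\infty.$$

Since $x'J^{-2/3}$ is bounded, $a$ decays at least exponentially in $\eta$. But then $(J^{1/3})'\le Ca$ shows that $J$ is bounded, a contradiction. So $J$ has a finite limit $J_\infty$, and $x$ and $x'$ are bounded.

**Step 4: $a\to0$.** The inequality of arithmetic and geometric means, applied to (13), gives

$$J'\ge ma\sqrt{2\sigma_N}\,|N'|.$$

So the strictly increasing function $\int^Na\sqrt{\sigma_N}\,dN$ has finite total variation along the solution, and $N$ has a limit in $[-\infty,N_s)$. A finite limit would keep $\sigma_N$ bounded away from zero and force $J\to\infty$.

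Thus *for $\lambda>3|\mu|$ the scale factor tends to zero, while $x$, $x'$ and $J$ stay bounded.*

### E. The range $\lambda>3|\mu|$: infinitely many bounces in a finite time

It remains to find how much cosmic time the collapse takes. Let $\eta_j\to\infty$. By compactness and continuous dependence in (13), a subsequence of the functions $x(\eta_j+\cdot)$ converges in $C^2$, on bounded intervals, to a solution of

$$X''=-2cX^3-J_\infty,\qquad X'^2+cX^4+2J_\infty X=\sigma_0.\tag{22}$$

The potential $cX^4+2J_\infty X$ is strictly convex. Unless $J_\infty=\sigma_0=0$, the level $\sigma_0$ lies above its minimum. Then $X$ is a non-constant periodic function, unique up to translation. Denote its period by $\tau$ and put $\Delta=-\int_0^\tau X\,d\eta$. Since $\Delta$ is the same for every subsequence,

$$\frac{a(\eta+\tau)}{a(\eta)}\to e^{-\Delta}.\tag{23}$$

**Solutions on which $J$ becomes positive.** Here $J_\infty>0$, and we claim that $\Delta>0$.

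If $\sigma_0>0$, then $X$ has two simple zeros per period, and (18) applies to it with $S=J_\infty$. Its expansion covers fewer than $L$ e-folds and its contraction covers more, so $\Delta>0$.

If $\sigma_0=0$, then $X\le0$, and with $u=-X$ we find

$$\Delta=2\int_0^{(2J_\infty/c)^{1/3}}\frac{u\,du}{\sqrt{2J_\infty u-cu^4}}=\frac{2\pi}{3\sqrt{k-1}}.\tag{24}$$

By (23) and the boundedness of $N'=x$, the scale factor decays exponentially in $\eta$. So $t_e=t_0+\int a\,d\eta$ is finite, and

$$a/C\le t_e-t\le Ca.\tag{25}$$

At late times there is exactly one bounce per period. For $\sigma_0>0$ this follows from the simplicity of the zeros of $X$. For $\sigma_0=0$, the function $X$ has one double zero per period, with $X''=-J_\infty<0$. Near it, $x$ is strictly concave and has a maximum close to zero. At that maximum (14) reads

$$x\,(2J+cx^3-m^2a^2x)=\sigma>0.$$

The bracket is positive, so $x>0$ there. This gives exactly one bounce and one turnaround.

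The conformal time between successive bounces therefore tends to $\tau$. By l'Hôpital's rule, (23) also holds with $t_e-t$ in place of $a$. Both $\ln a$ and $\ln(t_e-t)$ have bounded $\eta$-derivatives, the latter by (25). So the bounce times $t_j$ satisfy

$$\frac{a(t_{j+1})}{a(t_j)}\to e^{-\Delta},\qquad \frac{t_e-t_{j+1}}{t_e-t_j}\to e^{-\Delta}.\tag{26}$$

**Solutions with $J<0$ throughout.** If $|J|/a^2\to\infty$, then $S<0$ at late times, and rule (B) contradicts $a\to0$. This observation has three consequences.

1. We have $J_\infty=0$.

2. There is no dust. Otherwise $J'\ge\rho_ma/(2|\mu|)$ and the boundedness of $N'$ would give $|J|\ge a/C$.

3. There is no radiation. Otherwise $X$ is non-zero and periodic, with $\Delta=0$ by symmetry. By (13),
$$\frac{|J(\eta)|}{a(\eta)^2}\ge m^2\int_0^\infty x(\eta+s)^2\,e^{2N(\eta+s)-2N(\eta)}\,ds.$$
Along each of the subsequences above, the integrand tends to a non-zero periodic function of $s$. Fatou's lemma then gives $|J|/a^2\to\infty$.

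So $\rho_m=\rho_r=0$, and $r$ is bounded along the solution. When $H<0$ we have $Jx>0$, and (14) gives $cH^4-m^2H^2\le r$. Hence $H$ is bounded below, and the collapse takes infinite time.

Thus *for $\lambda>3|\mu|$ the bounces accumulate at a Big Crunch according to (26), unless $\rho_m=\rho_r=0$ and $J<0$ throughout.*

### F. Eternal solutions have measure zero

Eternal solutions can exist when the dark fluid is alone [11]. For example, if $\rho_d$ equals a constant below $\rho_c$ at small $a$, contracting de Sitter space is a solution. We have shown, for every $k$, that an eternal solution has $a\to0$ with $x$ and $J$ bounded. We now use an invariant measure of the Liouville type (cf. [13]) to show that such solutions are exceptional.

In the variables $(N,x,v=x',J)$, the vector field (13) is divergence-free and conserves $\mathcal C$. The surface $\mathcal C=0$ is regular, because $x$ and $v$ cannot vanish together on it. The flow in cosmic time is generated by the same field divided by $a$. It therefore preserves the measure

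$$\omega=a\,\delta_D(\mathcal C)\,dN\,dx\,dv\,dJ,$$

where $\delta_D$ is the Dirac delta. This measure has a positive continuous density on the surface, so its null sets are the Lebesgue null sets.

Consider the part $B_{K,\ell}$ of the surface where $|x|\le K$, $|J|\le K$ and $N\le-\ell$. Integration of $\delta_D(\mathcal C)$ over $v$ gives $A^{-1/2}$ on the region where $A=\sigma-cx^4+m^2a^2x^2-2Jx$ is positive. Since $A$ is linear in $J$ with slope $-2x$, the integral over $|J|\le K$ is at most $2\sqrt{K/|x|}$. Integrating over $x$ and $N$ gives

$$\omega(B_{K,\ell})\le8Ke^{-\ell}.\tag{27}$$

By invariance, the same bound holds for the set of data whose solutions lie in $B_{K,\ell}$ for all $t\ge t_0+j$. These sets increase with $j$, so the bound holds for their union. For some integer $K$, the data of a given eternal solution belong to this union for every $\ell$. Letting $\ell\to\infty$ and then taking the union over $K$, we conclude that *the data of eternal solutions have measure zero.*

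## IV. Summary

We have proved the following statement about Eqs. (2) and (3).

**Theorem.** *Let the matter be as in (1), with $\lambda=\alpha-6b'>0$ and $\rho_\infty>9/(4\kappa^4\lambda)$. Suppose first that $N_s=\infty$.*

1. *If $\mu>0$, every initially expanding solution ends at a Big Rip, with $\liminf\dot H/H^2\ge\sqrt{1+\lambda/(3\mu)}-1$.*

2. *If $\mu=0$, every expanding solution ends at a finite time with $\rho=\rho_c$. The singularity is of Type II if $\rho+p\neq0$ there.*

3. *If $\mu<0$, every solution has $a\to0$. If any dust or radiation is present, every solution ends at a Big Crunch at a finite time. For the dark fluid alone, this holds for almost every solution, and for every solution that satisfies (12) at one instant.*

4. *If $\mu<0$ and $\lambda\le3|\mu|$, there is at most one bounce, and the solutions that satisfy (12) at one instant obey (16). If $\mu<0$ and $\lambda>3|\mu|$, every Big Crunch is preceded by infinitely many bounces, which obey (26) with $\Delta>0$. When $\rho_r=0$, the ratio is independent of the fluids and of the initial data:*
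$$e^{-\Delta}=\exp\left(-\frac{2\pi}{3\sqrt{\lambda/(3|\mu|)-1}}\right).$$

*For a Type III fluid, the Big Rip in item 1 is replaced by a finite-time singularity at $N_s$. Item 2 is unchanged. Items 3 and 4 hold for all solutions that do not end at the finite-time fluid singularity, and hence for all solutions if the integral (15) diverges. The threshold $9/(4\kappa^4\lambda)$ cannot be lowered for any $\mu$.*

The final state is therefore selected by the sign of $2b+3b''$, and not by whether thermal or quantum effects dominate. The Type II singularity found in [5] for the Big Rip and Little Rip fluids is destroyed by any non-zero $\Box R$ coefficient, however large $\alpha$ is, but another singularity takes its place. A comparison of powers misses these singularities for two reasons. In (9) and (16) the leading correction terms cancel among themselves, and the collapse (26) is not a power law.

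The oscillating collapse also destroys bound objects. The tidal acceleration per unit distance is $\ddot a/a=x'/a^2$. By (22) and (25), it changes sign in every period, and its amplitude grows as $(t_e-t)^{-2}$.

These are statements about the flat semiclassical model with the thermal term of [5]. They show that its solutions reach arbitrarily large curvature, or curvature derivatives, in a finite time. What happens beyond the Planck scale lies outside the model. It would be interesting to know whether a quantity like $J$ still controls the collapse in the presence of spatial curvature, anisotropy or non-conformal fields.

## References

[1] R. R. Caldwell, Phys. Lett. B **545**, 23 (2002).

[2] S. Nojiri, S. D. Odintsov and S. Tsujikawa, Phys. Rev. D **71**, 063004 (2005), arXiv:hep-th/0501025.

[3] P. H. Frampton, K. J. Ludwick and R. J. Scherrer, Phys. Rev. D **84**, 063003 (2011); **85**, 083001 (2012).

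[4] J. de Haro, S. Nojiri, S. D. Odintsov, V. K. Oikonomou and S. Pan, "Finite-time cosmological singularities and the possible fate of the Universe," arXiv:2309.07465.

[5] S. Nojiri and S. D. Odintsov, "The dark universe future and singularities: the account of thermal and quantum effects," arXiv:2006.03946.

[6] R. Ruggiero, "Big Rip: heating by Hawking radiation and a possible connection to conformal cyclic cosmology" (2020).

[7] A. V. Astashenok, S. D. Odintsov and V. K. Oikonomou, "Dark energy and cosmological horizon thermal effects," arXiv:2101.06657.

[8] I. Brevik, A. V. Timoshkin and T. Paul, arXiv:2103.08430; I. Brevik and A. V. Timoshkin, arXiv:2301.06972; E. Elizalde, A. V. Yurov and A. V. Timoshkin, arXiv:2605.02477.

[9] M. V. Fischetti, J. B. Hartle and B. L. Hu, Phys. Rev. D **20**, 1757 (1979); A. A. Starobinsky, Phys. Lett. B **91**, 99 (1980); P. R. Anderson, Phys. Rev. D **28**, 271 (1983); S. Wada, Phys. Rev. D **31**, 2470 (1985); T. Azuma and S. Wada, Prog. Theor. Phys. **75**, 845 (1986).

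[10] E. D. Carlson, P. R. Anderson, J. R. Einhorn, B. Hicks and A. J. Lundeen, Phys. Rev. D **95**, 044012 (2017), arXiv:1607.01699.

[11] J. Haro, J. Amorós and E. Elizalde, Phys. Rev. D **83**, 123528 (2011); see also the summary in Sec. VI of their paper arXiv:1206.6948.

[12] T. V. Ruzmaikina and A. A. Ruzmaikin, Sov. Phys. JETP **30**, 372 (1970).

[13] G. W. Gibbons, S. W. Hawking and J. M. Stewart, Nucl. Phys. B **281**, 736 (1987).
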